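# A short proof of the oracle rate for the regularized orthogonal M-estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nekipelov, Semenova and Syrgkanis proved that an $\ell_1$-penalized single-index M-estimator with an estimated nuisance function has errors $O_P(\sqrt k\lambda)$ in $\ell_2$ and $O_P(k\lambda)$ in $\ell_1$. We give a short proof based on one scalar inequality, which bounds the curvature of the loss everywhere by the *square* of its second derivative at the truth. The only concentration result needed is Hoeffding's inequality, applied once. The proof gives explicit constants and shows that the theorem's growth condition on the sparsity $k$ can be deleted.

## 1. Statement

Let $W_1,\dots,W_n$ be independent copies of $W$, let $Z$ be a subvector of $W$, and write $\mathbb E_n$ for the sample average. We are given an index function $\Lambda(z,\gamma)\in\mathbb R^p$, with $p\ge2$ and $\gamma\in\mathbb R^d$, and a loss $\ell(w,t,\gamma)$ with derivative $m=\partial_t\ell$. The target $\theta_0$ has $k\ge1$ nonzero coordinates. Together with the true nuisance function $g_0$, it satisfies
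$$
\mathbb E\big[m(W,X_0^\top\theta_0,g_0(Z))\mid Z\big]=0,\qquad X_0=\Lambda(Z,g_0(Z)).
\tag{1}
$$
Given an estimate $\hat g$ computed on an independent sample, the estimator is
$$
\hat\theta\in\arg\min_{\theta\in\mathbb R^p}\ \hat Q(\theta)+\lambda\|\theta\|_1,
\qquad
\hat Q(\theta)=\mathbb E_n\,\ell\big(W,\Lambda(Z,\hat g(Z))^\top\theta,\hat g(Z)\big).
$$

We use Assumptions 3.1–3.5 of Nekipelov, Semenova and Syrgkanis [NSS] in the following form. Subscripts $t$ and $\gamma$ denote derivatives.

* **(A1)** $m$ is nondecreasing in $t\in\mathbb R$.
* **(A2)** $\mathbb E X_0X_0^\top\succeq C_{\min}I$, with $C_{\min}>0$.
* **(A3)** $\mathbb E[m_t(W,X_0^\top\theta_0,g_0(Z))\mid Z]\ge B_{\min}>0$.
* **(A4)** For a constant $U\ge1$, we have $\|\theta_0\|_1\le U$. The functions $m$ and $\Lambda$ are twice differentiable in $(t,\gamma)$, and all entries of $m,m_t,m_\gamma,m_{tt},m_{t\gamma},m_{\gamma\gamma},\Lambda,\Lambda_\gamma,\Lambda_{\gamma\gamma}$ are at most $U$ in absolute value.
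* **(A5)** With probability at least $1-\delta_n$, $\hat g$ belongs to a set $\mathcal G_n$ whose members satisfy $\mathbb E\|g(Z)-g_0(Z)\|_1^2\le g_n^2$.

In [NSS], (A3) is imposed on a whole cone with vertex $\theta_0$; we need it only at $\theta_0$. Their first-stage rate may be in $L^2$ or in the supremum norm, and either implies (A5).

The smoothness in (A4) is understood to hold for $\gamma$ on the segment from $g_0(Z)$ to $g(Z)$, $g\in\mathcal G_n$, and for $t$ within a fixed distance of $\Lambda(Z,\gamma)^\top\theta_0$. Enlarging $U$, we take this distance to be $1/U$. The original proof also relies on this reading; see Section 5.

For a nuisance function $g$, put $X_g=\Lambda(Z,g(Z))$ and define two random vectors:
$$
S_g=m(W,X_g^\top\theta_0,g(Z))\,X_g,\qquad
V_g=m_t(W,X_g^\top\theta_0,g(Z))\,X_g .
$$
By (1), $\mathbb ES_{g_0}=0$. The loss is *orthogonal* if
$$
\frac{d}{dr}\,\mathbb ES_{g_0+r(g-g_0)}\Big|_{r=0}=0\qquad\text{for all }g\in\mathcal G_n.
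$$
Set $B_0=0$ in that case and $B_0=1$ otherwise. Another positive constant in place of $1$ would only change $C$ below.

**Theorem 1** ([NSS, Theorem 3.1]). *Assume (A1)–(A5), with $g_n,\delta_n\to0$, and*
$$
k g_n+(k^2+kd)\sqrt{\log p/n}\to0.
\tag{2}
$$
*Let $\lambda=C\big(\sqrt{\log p/n}+B_0g_n+g_n^2\big)$ for a sufficiently large constant $C$. Then*
$$
\|\hat\theta-\theta_0\|_2=O_P(\sqrt k\lambda),\qquad \|\hat\theta-\theta_0\|_1=O_P(k\lambda).
$$

We prove the following finite-sample version, which does not assume (2).

**Theorem 2.** *Assume (A1)–(A5). For $0<\delta<1$, put*
$$
\xi_\delta=10U^6\Big(\sqrt{\frac{\log(p/\delta)}n}+B_0g_n+g_n^2\Big),
\qquad
\kappa=\frac{B_{\min}^2C_{\min}}{4U^3}.
$$
*With probability at least $1-\delta-\delta_n$, for every $\lambda\ge2\xi_\delta$ a minimizer exists, and every minimizer satisfies*
$$
\|\hat\theta-\theta_0\|_2\le\frac{10U}{\kappa}\sqrt k\,\lambda,
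\qquad
\|\hat\theta-\theta_0\|_1\le\frac{40U}{\kappa}\,k\lambda .
$$

## 2. Earlier work and what is new

**The known proof.** The only proof of Theorem 1 under these hypotheses that I know of is that of [NSS], which grew out of [CNSS]. It follows the scheme of Negahban et al. [NRWY] and consists of eleven lemmas and an auxiliary theorem. It places the error in a cone and proves that the sample Hessian converges uniformly in $\theta$, using Rademacher complexity and the contraction principle. It then compares the sample Hessians at $\hat g$ and $g_0$, again uniformly in $\theta$. Finally, it uses (2) to transfer curvature from the population to the sample on the cone.

Foster and Syrgkanis [FS] give a general theory of orthogonal learning, which also allows a higher-order nuisance remainder in the curvature. It takes a second-stage risk bound as input, which they supply by empirical-process methods. Chakrabortty et al. [CLCL] treat the case of missing outcomes.

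**Related arguments without a nuisance function.**

* Van de Geer [vdG] localizes by convexity and then controls the supremum of an empirical process.
* Bach [B] and Huang and Zhang [HZ] use only the Hessian at the truth, as we do. They need a relative smoothness condition such as $|m_{tt}|\le Mm_t$, together with a cone argument and a smallness condition involving $\lambda$ and $k$. Relative smoothness does not follow from (A1)–(A5). For example, it fails for $m=(t-y)^3$ with uniform noise.
* Loh and Wainwright [LW] absorb a curvature error into the penalty, an idea we borrow. Their general theorem assumes restricted strong convexity and places a side constraint on the estimator.

The a priori $\ell_1$ bound for the Lasso and the entrywise comparison of Gram matrices, both used below, are standard [BvdG, Chapter 6].

**What is new.** We shrink the increment of each observation by a factor proportional to that observation's own slope $m_t$. This bounds the curvature at every $\theta$ by the single Gram matrix $\mathbb E_nV_gV_g^\top$, without relative smoothness. It has two consequences.

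1. *The proof is elementary.* It uses no uniform law of large numbers, symmetrization, contraction or restricted cone, and no comparison of sample Hessians.
2. *The result is stronger.* The nuisance error costs only $g_n^2\|\theta-\theta_0\|_1^2$ in curvature, which the penalty absorbs, so (2) is unnecessary. For example, take an orthogonal loss with $g_n=(\log p/n)^{1/4}$. Condition (2) requires $k=o((n/\log p)^{1/4})$. Theorem 2 holds for all $k$, and both its bounds tend to zero when $k=o((n/\log p)^{1/2})$.

## 3. Proof of Theorem 2

**Lemma.** *Let $\phi:\mathbb R\to\mathbb R$ be nondecreasing, with $a=\phi'(0)\le U$ and $|\phi''|\le U$ on $[-1/U,1/U]$. If $|s|\le Ur$, then*
$$
s\,[\phi(s)-\phi(0)]\ \ge\ \frac{(as)^2}{2U^3(1+r)} .
$$

*Proof.* Let $\tau=a/(U^3(1+r))\in[0,1]$. Then $\tau|s|\le a/U^2$, so $\tau|s|\le1/U$ and $U\tau|s|\le a$. Monotonicity and Taylor's formula give
$$
s[\phi(s)-\phi(0)]\ \ge\ s[\phi(\tau s)-\phi(0)]\ \ge\ \tau s^2\big(a-\tfrac12U\tau|s|\big)\ \ge\ \tfrac12\tau as^2.\qquad\square
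$$

Condition on the auxiliary sample, and suppose that $g=\hat g\in\mathcal G_n$. This excludes an event of probability at most $\delta_n$.

**Step 1: averaging the lemma.** For $v\in\mathbb R^p$, apply the lemma to each observation with $\phi(\cdot)=m(W,X_g^\top\theta_0+\cdot\,,g(Z))$, $s=X_g^\top v$ and $r=\|v\|_1$. Averaging gives
$$
v^\top\nabla\hat Q(\theta_0+v)\ \ge\ v^\top\mathbb E_nS_g+\frac{\mathbb E_n(V_g^\top v)^2}{2U^3(1+\|v\|_1)} .
\tag{3}
$$

**Step 2: the two expectations.** By (A4), the first and second $\gamma$-partials of $\Lambda(Z,\gamma)^\top\theta_0$ are bounded by $U^2$. Regard the coordinates of $S_g$ and $V_g$ as functions of $\gamma=g(Z)$. By the chain and product rules, their first partials are bounded by $3U^4$, and the second partials of $S_g$ by $10U^6$.

Expand $S_g$ about $g_0(Z)$ and take expectations. The constant term has mean zero, and so does the linear term if the loss is orthogonal. Hence (A5) gives
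$$
\|\mathbb ES_g\|_\infty\le3U^4B_0g_n+5U^6g_n^2 .
\tag{4}
$$
Conditional Jensen, (A3) and (A2) give
$$
\mathbb E(V_{g_0}^\top v)^2\ge B_{\min}^2\,\mathbb E(X_0^\top v)^2\ge B_{\min}^2C_{\min}\|v\|_2^2 .
$$
Also $\|V_g-V_{g_0}\|_\infty\le3U^4\|g(Z)-g_0(Z)\|_1$. Since $x^2\ge\frac12y^2-(x-y)^2$, it follows that
$$
\mathbb E(V_g^\top v)^2\ge\tfrac12B_{\min}^2C_{\min}\|v\|_2^2-9U^8g_n^2\|v\|_1^2 .
\tag{5}
$$

**Step 3: concentration.** Hoeffding's inequality [H] states that an average of $n$ independent variables in $[-M,M]$ differs from its mean by more than $\eta$ with probability at most $2e^{-n\eta^2/(2M^2)}$. Apply it to the $p+p^2$ entries of $S_g$ and $V_gV_g^\top$, with $M=U^4$ and $\eta=3U^4\sqrt{\log(p/\delta)/n}$. All their averages are within $\eta$ of their means, except with probability at most $2(p+p^2)(\delta/p)^{9/2}\le\delta$.

On this event, replacing $\mathbb E$ by $\mathbb E_n$ costs at most $\eta$ in (4) and $\eta\|v\|_1^2$ in (5). Substitute into (3), and use $\|v\|_1^2/(1+\|v\|_1)\le\|v\|_1$ and
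$$
\eta+3U^4B_0g_n+5U^6g_n^2+\frac{\eta+9U^8g_n^2}{2U^3}\le\xi_\delta .
$$
The result is
$$
v^\top\nabla\hat Q(\theta_0+v)\ \ge\ \frac{\kappa\|v\|_2^2}{1+\|v\|_1}-\xi_\delta\|v\|_1
\qquad\text{for all }v\in\mathbb R^p .
\tag{6}
$$

**Step 4: optimality.** The function $\hat Q$ is convex, and $\|\nabla\hat Q(\theta_0)\|_\infty=\|\mathbb E_nS_g\|_\infty\le\xi_\delta<\lambda$. So the penalized objective is coercive and has a minimizer.

Let $\hat\theta=\theta_0+v$ be any minimizer. Then $-\nabla\hat Q(\hat\theta)$ is a subgradient of $\lambda\|\cdot\|_1$ at $\hat\theta$. This and the triangle inequality in each coordinate give
$$
v^\top\nabla\hat Q(\hat\theta)\le\lambda\big(\|\theta_0\|_1-\|\hat\theta\|_1\big)
\le2\lambda\sum_j\min\{|\theta_{0j}|,|v_j|\}-\lambda\|v\|_1 .
\tag{7}
$$
The sum is at most $\|\theta_0\|_1\le U$. It has at most $k$ nonzero terms, so it is also at most $\sqrt k\|v\|_2$. With (6) and $\xi_\delta\le\lambda/2$, we obtain
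$$
\frac{\kappa\|v\|_2^2}{1+\|v\|_1}+\frac\lambda2\|v\|_1\ \le\ 2\lambda\min\big\{U,\ \sqrt k\,\|v\|_2\big\}.
$$
The first entry of the minimum gives $\|v\|_1\le4U$, so the denominator is at most $5U$. The second entry then gives
$$
\|v\|_2\le\frac{10U}\kappa\sqrt k\,\lambda,\qquad
\|v\|_1\le4\sqrt k\,\|v\|_2\le\frac{40U}\kappa\,k\lambda .\qquad\blacksquare
$$

## 4. Theorem 1 follows, without condition (2)

Take any $C\ge30U^6$. Then $\lambda\ge2\xi_{1/p}$, so the bounds of Theorem 2 hold with probability at least $1-1/p-\delta_n$. This proves Theorem 1 when $p\to\infty$.

The same $C$ works for an arbitrary sequence $p=p_n$. Fix $\delta\in(0,1)$. For those $n$ with $p\ge1/\delta$, the failure probability above is at most $\delta+\delta_n$. Along the remaining $n$, we have $\lambda\to0$ and $\xi_\delta\le A_\delta\lambda$ for a constant $A_\delta$, so eventually $\lambda+\xi_\delta<\kappa\delta/2$. Since $\|v\|_2^2\ge\delta\|v\|_1^2$ for these $n$, inequality (6) gives, with probability at least $1-\delta-\delta_n$,
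$$
\frac{v^\top\nabla\hat Q(\theta_0+v)}{\|v\|_1}\ \ge\ \frac{\kappa\delta\|v\|_1}{1+\|v\|_1}-\xi_\delta\ >\ \lambda
\qquad\text{whenever }\ \|v\|_1\ge R:=\frac{2(\lambda+\xi_\delta)}{\kappa\delta}.
$$
Thus the penalized objective strictly increases along every ray from $\theta_0$ beyond $\ell_1$-distance $R$. Minimizers therefore exist and satisfy
$$
\|\hat\theta-\theta_0\|_2\le\|\hat\theta-\theta_0\|_1\le \frac{2(1+A_\delta)}{\kappa\delta}\,\lambda .
$$
As $k\ge1$ and $\delta$ is arbitrary, both $O_P$ bounds follow. $\blacksquare$

## 5. Two remarks on the hypotheses

**Cross-fitting.** Suppose the sample is split into a fixed number of folds of comparable size, each using a nuisance estimate independent of that fold. By a union bound, (6) holds for all folds at once, with $n$ replaced by the fold size. Averaging gives (6) for the pooled loss, and the rest of the proof is unchanged. The rates therefore also hold for the cross-fitted estimator.

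**The domain in (A4).** In [NSS], the bounds are stated for $\gamma$ in a fixed open set containing the nuisance values, and for $t$ in a fixed open set $\mathcal T$ containing the support of $X_0^\top\theta_0$. Their Appendix B applies these bounds along the segments from $g_0(Z)$ to $g(Z)$, at $t=\Lambda(Z,\gamma)^\top\theta$, for all $\theta$ in an unbounded cone with vertex $\theta_0$. Our convention is a local version of that usage.

Some such convention is necessary, as the following example shows. Take $p=n$ and $W=Z=(\zeta,\omega)$ uniform on $\{\pm1\}^p\times[0,1]$. Let $\theta_0=e_1$, $g_0=0$, and
$$
\Lambda=(1+\gamma)\zeta,\qquad
\hat g=2\cdot\mathbf 1\{\omega\le n^{-1/2}\},\qquad
\ell=\tfrac12(t-\zeta_1)^2+n^2(t-2)_+^4 .
$$
If the bounds are required only on $\mathcal T=(-2,2)$, then all hypotheses of Theorem 1 hold with $k=1$ and $g_n=2n^{-1/4}$, and $\lambda\to0$. Comparison with $\theta=0$ shows that every fitted index is at most $2+(2n)^{-1/4}$. With probability tending to one, some observation has $\hat g=2$ and $\zeta_1=1$. For that observation, $\zeta^\top\hat\theta\le\frac23+o(1)$ while $\zeta^\top\theta_0=1$. Hence $\|\hat\theta-\theta_0\|_1\ge\frac13-o(1)$, and the conclusion fails.
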